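\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\conv}[1]{{#1}^{\smile}}
\newcommand{\comp}{\mathbin{;}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\wRRA}{\mathsf{wRRA}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\pass}{\mathsf{pass}}
\newcommand{\select}{\mathsf{select}}
\newcommand{\idle}{\mathsf{idle}}
\newcommand{\start}{\mathsf{start}}
\newcommand{\ex}{\mathsf{ex}}
\DeclareMathOperator{\out}{out}

\title[Equational complexity of relation algebras]{The equational complexity of representable relation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite relation algebra with no representation must fail some equation that is true of binary relations. We determine how long this equation may have to be. For algebras with at most $m$ elements the answer is asymptotic to $(\log_2 m)^3/(9\log_2\log_2 m)$, and it is the same for weak representations. The best previous lower bound was of order $\log\log m$. This solves a problem of Alm and a problem of Alm, Hirsch and Maddux.
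\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The algebras that can be represented by binary relations, under the Boolean operations, converse and composition, are characterised by equations \cite{Tar55}, although finitely many equations are not enough \cite{Mon64}. So whenever a finite algebra has no representation, there is a law of binary relations that it violates. How long can the shortest such law be? The question can also be asked for the weak representations of J\'onsson \cite{Jon59}, which disregard union and complement. These too are characterised by equations \cite{Pec09}, and not by finitely many \cite{HM00}. In this article we answer both questions asymptotically.

To be precise, the \emph{length} of an equation is the number of occurrences of variables and operation symbols in it. The \emph{equational complexity} of a variety $\V$, in the sense of McNulty, Sz\'ekely and Willard \cite{MSW08}, is the function $\beta_\V$ whose value at $m$ is the least $N$ with the following property: each algebra outside $\V$ with at most $m$ elements fails an equation that is true in $\V$ and has length at most $N$. Among finitely generated varieties one finds polynomial growth of every degree \cite{KV07}, as well as unbounded growth that is at most polylogarithmic \cite{Jac19}.

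Much less has been known for the varieties $\RRA$ and $\wRRA$ of representable and weakly representable relation algebras. Alm \cite{Alm12} proved that $\beta_\RRA(m)\geq 2\log\log m-O(1)$, using an argument of J\'onsson \cite{Jon91} that rests on Lyndon's algebras \cite{Lyn61} and the nonexistence of certain projective planes. He left the derivation of an upper bound as an open problem. Alm, Hirsch and Maddux \cite{AHM16} obtained a lower bound of the same order for $\RRA$ relative to $\wRRA$, and their Problem~3 asks for a reasonable lower bound on $\beta_\wRRA$. We will show that
$$
\beta_\V(m)=\Big(\frac19+o(1)\Big)\frac{(\log m)^3}{\log\log m}
\qquad\text{whenever}\quad \RRA\subseteq\V\subseteq\wRRA .
$$
All logarithms are to base $2$. Theorem~\ref{thm:main} gives the order of the error term as well.

The constant can be understood as follows. An algebra with $m=2^k$ elements has $k$ atoms, and it takes about $k^3/6$ bits to say which triangles of atoms are consistent. An equation of length $N=k^{3-o(1)}$ holds about $\frac32N\log k$ bits. The two quantities agree when $N=k^3/(9\log k)$. For the upper bound we pack a description of the algebra into an equation with almost no waste. For the lower bound we let nearly all the atoms carry an arbitrary table of triangles, and use the few remaining atoms to run a machine that inspects the table. The machine can then diagonalise against all shorter equations. The use of tilings to force a computation inside a representation comes from the undecidability theorems of Hirsch and Hodkinson \cite{HH01,HH02}. Our main task is to do this while spending only $o(k)$ atoms on a machine that reads about $k^3/6$ bits.

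\section{Relation algebras and their representations}\label{sec:prelim}

We first fix notation and collect the standard facts that we need; the monographs \cite{HH02} and \cite{Mad06} give further background. The upper bound is proved in Section~\ref{sec:upper}. The lower bound occupies Sections~\ref{sec:networks} to~\ref{sec:lower}, which can be read independently of it.

A \emph{relation algebra} $\alg{A}=(A,\vee,\wedge,\neg,0,1,\comp,\conv{},1')$ is a Boolean algebra together with an involuted monoid $(A,\comp,\conv{},1')$, such that $\comp$ and $\conv{}$ distribute over finite joins and the \emph{Peircean laws} hold:
$$
(x\comp y)\wedge z=0\iff(\conv{x}\comp z)\wedge y=0\iff(z\comp\conv{y})\wedge x=0 .
$$
Relation algebras form a finitely based variety. A \emph{weak representation} of $\alg{A}$ is an injective map $a\mapsto a^\theta$ into the power set of an equivalence relation $E$, which takes $0$, $1$ and $1'$ to $\varnothing$, $E$ and the identity relation, and takes $\wedge$, $\comp$ and $\conv{}$ to intersection, composition and converse. It is a \emph{representation} if it also takes $\vee$ and $\neg$ to union and complement in $E$. Simple algebras are understood to have at least two elements.

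\begin{lemma}\label{lem:facts}
The following hold.
\begin{enumerate}
\item Every relation algebra is a subdirect product of simple ones, and in a simple relation algebra $1\comp x\comp 1=1$ for every $x\neq0$.
\item $\RRA$ and $\wRRA$ are varieties \cite{Tar55,Pec09}.
\item The equations true in $\RRA$ are recursively enumerable.
\end{enumerate}
\end{lemma}

The last item holds because an equation is true in $\RRA$ exactly when its translation into a first-order sentence about binary relations is valid.

We call a triple of atoms $(a,b,c)$ a \emph{cycle} if $\conv{c}\leq a\comp b$. By the Peircean laws, if one of the triples
\begin{equation}\label{eq:transforms}
(a,b,c),\ (b,c,a),\ (c,a,b),\ (\conv c,\conv b,\conv a),\ (\conv b,\conv a,\conv c),\ (\conv a,\conv c,\conv b)
\end{equation}
is a cycle, then all six are.

\section{Splitting equations}\label{sec:upper}

It is well known that a single equation can say of a simple relation algebra that it contains no copy of a given finite simple algebra; see J\'onsson \cite{Jon82}. The obvious equation has length of order $k^3$ when there are $k$ atoms. To shorten it we use Lupanov's device of naming all short joins in advance \cite{Lup56}. Two further savings are needed to reach the right constant. Only one of the six triples in \eqref{eq:transforms} may be recorded, and the terms that record it may be written only once.

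A \emph{system} is a finite set of inequalities between terms, in which an equality counts as two inequalities. The \emph{cost} of an inequality is its length plus $3$, and the cost of a system is the sum of the costs of its members. The first lemma lets us replace many equalities by inequalities, at the price of a checksum in the manner of Berger \cite{Ber61}.

\begin{lemma}\label{lem:checksum}
Let $\alg B$ be a finite Boolean algebra with at most $k$ atoms, and let $b_1,\dots,b_R\in B$, where $R\geq2$. There is a system of cost $O((R+k)\log R)$, whose variables include $y_1,\dots,y_R$ and a variable $x_a$ for each atom $a$, such that\textup:
\begin{enumerate}
\item it has a solution in $\alg B$ with $x_a=a$ and $y_i=b_i$ for all $a$ and $i$\textup;
\item if $\phi\colon\alg B\to\alg C$ is a Boolean homomorphism, then any solution in $\alg C$ with $x_a=\phi(a)$ and $y_i\geq\phi(b_i)$ for all $a$ and $i$ has $y_i=\phi(b_i)$ for all $i$.
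\end{enumerate}
\end{lemma}

\begin{proof}
For $1\leq i\leq R$ and $0\leq j\leq\log R$, take the equalities
$$
d_{0,j}=0,\qquad c_{i,0}=y_i,\qquad d_{i,j}=d_{i-1,j}\oplus c_{i,j},\qquad c_{i,j+1}=d_{i-1,j}\wedge c_{i,j},
$$
where $\oplus$ abbreviates symmetric difference. In the two-element algebra they make the $d_{R,j}$ the binary digits of the number of $i$ with $y_i=1$. Let $e_j\in B$ be the value of $d_{R,j}$ when each $y_i$ is $b_i$, and add the equalities $d_{R,j}=\bigvee_{a\leq e_j}x_a$. The bound on the cost and (1) are clear.

For (2), let $\pi$ be a homomorphism from $\alg C$ onto the two-element algebra. The number of $i$ with $\pi(y_i)=1$ and the number with $\pi\phi(b_i)=1$ both have the digits $\pi\phi(e_j)$, so they are equal. As $\pi(y_i)\geq\pi\phi(b_i)$ for each $i$, equality holds for each $i$. Such homomorphisms separate the elements of $\alg C$.
\end{proof}

\begin{lemma}\label{lem:presentation}
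Let $k$ be large, and let $\alg B$ be a finite relation algebra with at most $k$ atoms. There is a system of cost at most
$$
\frac{k^3}{9\log k-36\log\log k}+O\Big(\frac{k^3}{\log^2k}\Big)
$$
that has a solution in $\alg B$, and has a solution in a relation algebra $\alg C$ only if there is a homomorphism from $\alg B$ to $\alg C$. It has $O(k^3/\log^2k)$ distinct variables.
\end{lemma}

\begin{proof}
Put $t=\lceil\log^3k\rceil$, $u=\lceil k/t\rceil+1$ and $w=\lfloor3\log k-12\log\log k\rfloor$. Divide the atoms into \emph{parts} numbered $1,\dots,t$, each closed under converse and of size at most $u$; some parts may be empty. Give the atoms of each part distinct \emph{positions} in $\{1,\dots,u\}$. Let $U_I$ be the join of part $I$, and let $T_l$ be the join of the atoms in position $l$.

A \emph{triad} is a three-element subset of $\{1,\dots,t\}$. Each triad meets fewer than $2t^2$ others, so the triads can be partitioned greedily into at most $2t^2$ \emph{matchings}, that is, sets of pairwise disjoint triads. Cut each matching into \emph{batches} of $w$ triads, with at most one smaller batch left over. There are at most $t^3/(6w)+2t^2$ batches in all.

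Call a triad $\{I<J<K\}$ \emph{active} at $p\in\{1,\dots,u\}^3$ if the parts $I,J,K$ contain atoms in positions $p_1,p_2,p_3$ respectively, and these atoms form a cycle. For a set $\mathcal D$ of triads, let $\mathcal D_p$ consist of its members that are active at $p$, and let $U(\mathcal D)$ be the join of the $U_I$ with $I\in\bigcup\mathcal D$. A \emph{line} is a map $\ell$ from $\{1,\dots,u\}$ to $\{1,\dots,u\}^3$ that is the identity in one coordinate and constant in the other two. For each matching $\mathcal M$, point $p$ and line $\ell$, put
$$
Y_{\mathcal M,p}=U(\mathcal M_p),\qquad
Z_{\mathcal M,\ell}=\bigvee_{l}\big(T_l\wedge Y_{\mathcal M,\ell(l)}\big),\qquad
Z'_{\mathcal M,\ell}=\bigvee_{l}\big(\conv{T_l}\wedge Y_{\mathcal M,\ell(l)}\big).
$$

We claim that if $I,J,K$ are distinct, and $a,b$ are atoms in parts $I,J$, then
\begin{equation}\label{eq:slice}
U_K\wedge(a\comp b)=U_K\wedge Z\quad\text{for some $Z$ of the form $Z_{\mathcal M,\ell}$ or $Z'_{\mathcal M,\ell}$.}
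\end{equation}
Let $\mathcal M$ be the matching containing $\{I,J,K\}$, and let $c$ range over part $K$. No other triad of $\mathcal M$ contains $K$, so $c\leq Y_{\mathcal M,p}$ if and only if $\{I,J,K\}$ is active at $p$. Now $c\leq a\comp b$ if and only if $(a,b,\conv c)$ is a cycle. Exactly one of the six transformations in \eqref{eq:transforms} puts the parts of this triple in increasing order, and which one does not depend on $c$. The positions of the transformed triple are therefore $\ell(l)$ for a fixed line $\ell$, where either $l$ is always the position of $c$, or $l$ is always the position of $\conv c$. In the first case take $Z_{\mathcal M,\ell}$ and in the second take $Z'_{\mathcal M,\ell}$. This proves \eqref{eq:slice}.

The system has a variable $x_a$ for each atom, and a variable, which we call a \emph{name}, for each of the expressions $U_I$, $T_l$, $Y_{\mathcal M,p}$, $Z_{\mathcal M,\ell}$, $Z'_{\mathcal M,\ell}$, and $U(\mathcal D)$ with $\mathcal D$ a subset of a batch. The number $R$ of pairs $(\mathcal M,p)$ is $O(t^2u^3)=O(k^3/t)$. The system consists of the following.
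\begin{enumerate}
\item Equalities stating that the $x_a$ are pairwise disjoint with join $1$, that $\conv{x_a}=x_{\conv a}$, and that $1'=\bigvee_{a\leq1'}x_a$, and equalities defining the names of $U_I$ and $T_l$ from the $x_a$. The cost is $O(k^2)$.
\item Equalities defining the names of the $U(\mathcal D)$ from those of the $U_I$. The cost is $O(t^32^ww)$.
\item For each $\mathcal M$ and $p$, the one inequality $\bigvee_{\mathcal D}U(\mathcal D_p)\leq Y_{\mathcal M,p}$ between names, where $\mathcal D$ ranges over the batches of $\mathcal M$. If $\mathcal M$ has $n$ batches this costs $2n+3$, so the total is at most $u^3t^3/(3w)+O(t^2u^3)$.
\item The system of Lemma~\ref{lem:checksum} for the elements $Y_{\mathcal M,p}$, with their names as the $y_i$. The cost is $O(k^3\log k/t)$.
\item The equalities defining $Z_{\mathcal M,\ell}$ and $Z'_{\mathcal M,\ell}$, written with names. The cost is $O(t^2u^3)$.
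\item For each pair of atoms, an equality expressing $x_a\comp x_b$. If $a$ and $b$ lie in the same part, the right-hand side is $\bigvee_{c\leq a\comp b}x_c$. If they lie in different parts $I,J$, we list only those $x_c$ with $c$ in part $I$ or $J$, and use \eqref{eq:slice} for each other part. The cost is $O(k^2(u+t))$.
\end{enumerate}
Every item except (3) has cost $O(k^3/\log^2k)$, and every variable occurs outside (3). Since $ut\leq k+2t$, the stated bounds follow. The intended values give a solution in~$\alg B$.

Consider a solution in $\alg C$. By (1), the map $\phi(b)=\bigvee_{a\leq b}x_a$ is a Boolean homomorphism that preserves $\conv{}$ and $1'$. Each name takes the value under $\phi$ of the element it names. This follows from (1) and (2) for the names defined there, then from (3), (4) and Lemma~\ref{lem:checksum} for the $Y_{\mathcal M,p}$, and then from (5) for the rest. So (6) says that $\phi$ preserves compositions of atoms, and by distributivity it preserves all compositions.
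\end{proof}

\begin{theorem}\label{thm:upper}
For all sufficiently large $m$ and every variety $\V$ of relation algebras,
$$
\beta_\V(m)\leq\frac{k^3}{9\log k-37\log\log k},\qquad\text{where }k=\lfloor\log m\rfloor .
$$
\end{theorem}

\begin{proof}
Let $\alg A\notin\V$ have at most $m$ elements. If $\alg A$ is not a relation algebra, it fails one of finitely many fixed axioms. Otherwise, by Lemma~\ref{lem:facts}(1), it has a simple quotient $\alg B\notin\V$, which has at most $k$ atoms. Let $\tau$ be the join of the terms $\sigma\wedge\neg\sigma'$ over all inequalities $\sigma\leq\sigma'$ of the system in Lemma~\ref{lem:presentation}. The length of the equation $1\comp\tau\comp1=1$ is the cost of the system plus $O(1)$, which is within the stated bound.

This equation fails in a simple relation algebra exactly when the system has a solution there. So it fails in $\alg B$, and hence in $\alg A$. If it failed in $\V$, it would fail in a simple $\alg C\in\V$, giving a homomorphism from $\alg B$ to $\alg C$. As $\alg B$ is simple and $\alg C$ is nontrivial, this would be an embedding, contrary to $\alg B\notin\V$.
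\end{proof}

\section{Uniform networks}\label{sec:networks}

We now build a finite representable algebra around a given edge-labelled complete graph. Most of the labels, the \emph{colours}, will cost only one atom each. As in \cite{HH01}, the construction uses a white label that is consistent in every triangle, along with special nodes that prevent white edges among certain of their neighbours.

Fix a finite set of labels with an involution $\conv{}$, partitioned into a set $P$ of self-converse \emph{colours} and a set $Q$ of \emph{hard} labels. Fix pairwise disjoint sets $Q_1,Q_2,Q_3\subseteq Q$, each closed under converse. Adjoin four more self-converse labels: \emph{white}, and the \emph{blanks} $o_1,o_2,o_3$. A \emph{network} is a countable set of \emph{points} with a label $\lambda(p,q)$ for each pair of distinct points, such that $\lambda(q,p)=\conv{\lambda(p,q)}$.

Throughout this section, $M$ is a nonempty network with labels in $P\cup Q$, each point of which has a \emph{kind} taken from a finite set $K$. We assume that $M$ is \emph{uniform}: if $p$ and $p'$ have the same kind and $q\neq p$, then there is a point $q'\neq p'$ of the same kind as $q$ with $\lambda(p',q')=\lambda(p,q)$. A triangle is \emph{allowed} if one of the following holds:
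\begin{enumerate}
\item[(T1)] it is isomorphic to a triangle of $M$, disregarding kinds;
\item[(T2)] it has a white edge;
\item[(T3)] it has three blank edges, or two edges with the same blank;
\item[(T4)] for some $j$, its labels are $o_j$, a colour, and a label not in $Q_j$.
\end{enumerate}

\begin{obs}\label{obs:triangles}
An allowed triangle with two hard edges and no white edge occurs in $M$. For each $j$, a triangle is allowed if two of its edges are each white or labelled $o_j$.
\end{obs}

\begin{defn}
An \emph{arrangement} is a network in which every triangle is allowed, together with a countable set of \emph{clusters}. Each cluster $x$ has a set of points as its \emph{members}, and assigns a kind to each of them. We require that:
\begin{enumerate}
\item[(C1)] the members of $x$ are partitioned into \emph{components}, each a copy of $M$ with its kinds, and all edges between different components are blank;
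\item[(C2)] a point that is not a member of $x$ has hard edges to at most two members of $x$.
\end{enumerate}
\end{defn}

A point may belong to many clusters, and may have different kinds in them. If $p$ is not a member of $x$, its \emph{profile} over $x$ is the set of pairs $(\mu,\kappa)\in Q\times K$ such that $\lambda(p,z)=\mu$ for some member $z$ of $x$ of kind $\kappa$. A profile has at most two elements.

Points and clusters together are called \emph{nodes}, and each ordered pair of nodes is given a \emph{type}. For distinct points the type is the label. For a cluster $x$ and a point $p$, the type of $(x,p)$ is the kind of $p$ in $x$ if $p$ is a member, and its profile over $x$ otherwise. The type of $(p,x)$ is a formal converse of the type of $(x,p)$. There are three further types, for equal points, equal clusters and distinct clusters. So the number of types is at most
\begin{equation}\label{eq:types}
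|P|+|Q|+7+2|K|+2(|Q||K|+1)^2 .
\end{equation}

An \emph{extension} of an arrangement is an arrangement obtained from it by adding points and clusters, and giving old clusters further components made of new points, in such a way that all pairs of old nodes keep their types. In the constructions below, any edge whose label is not specified is white.

To \emph{add a $j$-component} to a cluster $x$ is to give it a new copy of $M$, joined by $o_j$ to all the old members of $x$. This yields an extension. Indeed, a triangle with both old and new points has two edges from old points to new ones, so it is allowed by Observation~\ref{obs:triangles}, and no such edge is hard.

\begin{lemma}\label{lem:attach}
Let $S$ be a profile occurring in some arrangement. A further point $q$ can be joined to a copy of $M$ by at most two hard edges, its other edges being white, so that all triangles are allowed and the hard edges give $q$ the profile $S$. Given $(\mu,\kappa)\in S$ and a point $p$ of kind $\kappa$ in the copy, we can have $\lambda(q,p)=\mu$.
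\end{lemma}

\begin{proof}
If $|S|\leq1$ we use at most one hard edge, and every new triangle has a white edge. Let $S=\{(\mu,\kappa),(\mu',\kappa')\}$ have two elements. In some arrangement, a point has edges $\mu,\mu'$ to members $z,z'$ of a cluster, of kinds $\kappa,\kappa'$. The edge $zz'$ is not white, so by Observation~\ref{obs:triangles} it is not blank either, and $z,z'$ lie in one component. By uniformity, for any $p$ of kind $\kappa$ in our copy there is a $p'$ of kind $\kappa'$ with $\lambda(p,p')=\lambda(z,z')$. Join $q$ to $p$ and $p'$ by $\mu$ and $\mu'$.
\end{proof}

We refer to this as \emph{attaching} $q$ to the copy of $M$.

\begin{lemma}\label{lem:witness}
Let $a,b,c$ be nodes of an arrangement $\mathcal N_0$, with $c\notin\{a,b\}$. Let $(a',b')$ be a pair of the same type as $(a,b)$ in an arrangement $\mathcal N$. Then some extension of $\mathcal N$ has a node $c'$ such that $(a',c')$ and $(b',c')$ have the types of $(a,c)$ and $(b,c)$.
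\end{lemma}

\begin{proof}
\emph{Case 1: $c$ is a cluster, or $a$ and $b$ are both points.} Take the disjoint union of $\mathcal N$ and $\mathcal N_0$, and identify each of $a,b$ that is a point with its counterpart in $\mathcal N$. No clusters are identified. A triangle contained in neither $\mathcal N$ nor $\mathcal N_0$ has a white edge. A point that is not shared has non-white edges to at most two points of the other arrangement, namely the shared ones, so (C2) holds. Types within $\mathcal N$ and within $\mathcal N_0$ are unchanged. All pairs of distinct clusters have the same type, so we can take $c'=c$.

In the remaining cases $c$ is a point, and by symmetry we may assume that $a'$ is a cluster $x$. We write $q$ for the point $c'$ that we seek. To \emph{supply $q$ from} a new component of $x$ means to choose $q$ in that component if the required type of $(x,q)$ is a kind, and to attach a new point $q$ to it if the required type is a profile.

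\emph{Case 2: $b'$ is a cluster $x'$.} If $x'=x$, add a $1$-component to $x$ and supply $q$ from it. Otherwise add $1$-components $M_1$ to $x$ and $M_2$ to $x'$. The edges between $M_1$ and $M_2$ are white. There are three possibilities.

If $q$ is to belong to neither cluster, attach a new point $q$ to both $M_1$ and $M_2$. A triangle through $q$ either has a white edge or is covered by Lemma~\ref{lem:attach}.

If $q$ is to belong to just one cluster, say $x$, choose $q\in M_1$ and relabel at most two of its white edges so as to attach it to $M_2$. Consider a triangle $q,z,z'$ with $z\in M_2$. If $z'\in M_2$ it is allowed by Lemma~\ref{lem:attach}, if $z'\in M_1$ then $zz'$ is white, and if $z'$ is old then Observation~\ref{obs:triangles} applies.

If $q$ is to belong to both, we instead let $M_1$ and $M_2$ share exactly one point $q$, of the required kind in each, and join $q$ by $o_1$ to the old members of both clusters. Edges from old points to new ones are still white or $o_1$, and a triangle of new points contained in neither $M_1$ nor $M_2$ has a white edge.

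In all three situations no hard edge joins an old point to a new one, and each new point has at most two hard edges into a cluster of which it is not a member. So we have an extension.

\emph{Case 3: $b'$ is a point $p$.} Let $\mu$ be the required value of $\lambda(q,p)$. Membership now refers to $x$.

Suppose first that $p$ is a member and $q$ is to be one. If $\mu=o_j$, add a $j$-component and choose $q$ in it. Otherwise $b$ and $c$ lie in one component in $\mathcal N_0$, and by uniformity a suitable $q$ already exists in the component of $p$.

Suppose next that $\mu$ is hard and exactly one of $p,q$ is to be a member. If it is $q$, of kind $\kappa$, then $(\conv\mu,\kappa)$ is in the profile of $b$, hence in that of $p$, and again $q$ already exists. If it is $p$, of kind $\kappa$, then $(\mu,\kappa)$ is in the profile required of $q$. Attach a new point $q$ to the component of $p$ with $\lambda(q,p)=\mu$. Since $q$ has at most two non-white edges, (C2) holds for every cluster.

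It remains to treat the situations in which neither point is to be a member, or exactly one is and $\mu$ is not hard. Add a $j$-component $M_1$ to $x$, with $j$ chosen below, and supply $q$ from it. The edge $qp$ is white, and we relabel it by $\mu$. If $\mu$ is hard, then $q$ belongs to no cluster, $p$ is not a member of $x$, and the points of $M_1$ belong only to $x$. So for every $\mu$ the relabelling preserves (C2), the types of old pairs and the type of $(x,q)$. We have only to check the triangles $p,q,z$ with no white edge.

If neither point is a member there are no such triangles, since $q$ is white to the other old points and $p$ is white to $M_1$; any $j$ will do. If $q$ is the member then $z$ must be an old member, and if $p$ is the member then $z$ must lie in $M_1$. Either way, the labels of the triangle are $\mu$, $o_j$, and the label from the non-member to $z$. If $\mu=o_i$, take $j=i$ and use (T3). If $\mu$ is a colour, choose $j$ so that $Q_j$ contains neither of the at most two labels in the profile of the non-member, and use (T4). If $\mu$ is white there is nothing to check.
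\end{proof}

\begin{theorem}\label{thm:arrangement}
There is an arrangement with at least one cluster in which the unions of types form a subalgebra of the algebra of all binary relations on the nodes. The number of atoms of this subalgebra is at most \eqref{eq:types}.
\end{theorem}

\begin{proof}
Start from $M$, with a single cluster having $M$ as its only component. At any stage there are countably many pairs of nodes, and finitely many pairs of types that Lemma~\ref{lem:witness} may be asked to realise over each. So there is a chain of extensions, of length $\omega$, in which every such request is eventually met. Its union is an arrangement extending each member of the chain, since a failure of (C2) or a change of profile would appear at a finite stage.

Identify each type with the set of pairs having that type in the union. The converse of a type is a type, and the identity relation is the union of two types. Suppose that $(a,b)$ lies in the composition of two types, with intermediate node $c$, and that $(a',b')$ has the same type as $(a,b)$. Then $(a',b')$ lies in this composition too: if $c$ is $a$ or $b$ we use $a'$ or $b'$, and otherwise the construction has provided $c'$. Thus the composition of two types is a union of types.
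\end{proof}

\section{Tables and tilings}\label{sec:tables}

Let $s\geq5$ and $L=\lceil\log s\rceil+1\geq4$. As our set $P$ of colours we take the first $s$ binary words of length $L$ that end in $0$, writing $c_i$ for the $i$th bit of $c$. A \emph{table} is a set of exactly $\lfloor\binom s3/2\rfloor$ three-element subsets of $P$. No table is contained in another, so a table $X$ differs from a table $X'$ if and only if some triple outside $X'$ belongs to $X$. We will let a machine issue statements of this form, and arrange for any weak representation to enforce them.

A \emph{query of index $i$} is a symbol $[i;\alpha,\beta,\gamma]$, where $1\leq i\leq L$ and $\alpha,\beta,\gamma$ are bits. The \emph{block} of a triple $\{a<b<c\}$ of colours is the word
$$
{-}\quad[1;a_1,b_1,c_1]\quad\cdots\quad[L-1;a_{L-1},b_{L-1},c_{L-1}]\quad{-}
$$
whose symbols are said to be at \emph{offsets} $0,\dots,L$. The \emph{clause} of a table $X'$ is the symbol $\mathsf{stop}$ followed by the blocks of all triples outside $X'$, with the last dash of the last block replaced by the symbol $\mathsf{go}$.

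\begin{defn}
An \emph{enumerator} for a set $W$ of tables consists of a finite alphabet $\Delta$ with distinct letters ${\vdash},q_0,\square$, a map $\delta\colon\Delta^3\to\Delta$, and a map $\out$ from $\Delta$ to the symbols used in clauses. It determines infinite words $C_t$, indexed from $0$, by
$$
C_0={\vdash}\,q_0\,\square\,\square\cdots,\qquad C_{t+1}(0)={\vdash},\qquad C_{t+1}(n+1)=\delta\big(C_t(n),C_t(n+1),C_t(n+2)\big).
$$
We require that in each $C_t$ the letter $\square$ is followed only by $\square$. We also require that for all large $t$ the word $\out(C_t)$ is one fixed \emph{output word}, consisting of the clauses of the members of $W$ padded with dashes, and that every $\out(C_t)$ agrees with the output word wherever it does not have a dash.
\end{defn}

This is the usual description of the run of a deterministic Turing machine that never stops and has a write-once output track. A letter records the content of a tape square, and the state if the head is there, while $\square$ marks a square not yet visited. For the rest of the section we fix an enumerator for $W$ and a table $X$.

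The \emph{tiles} are the colours, the queries, the \emph{answers} $\langle i;\beta\rangle$ and \emph{excuses} $\ex_i$ (for $1\leq i\leq L$ and bits $\beta$), two tiles $\pass$ and $\idle$, and the \emph{machine tiles}. These last are the triples in $\Delta^3$ in which $\square$ is followed only by $\square$. We put
$$
\start=({\vdash},q_0,\square)\qquad\text{and}\qquad\select=[L;0,0,0].
$$
Let $\Gamma$ be the group generated by $h$, $g$ and the colours, subject only to $c^2=1$ for $c\in P$. Tiles are placed on the \emph{cells} of $\Gamma\times\mathbb Z$. The \emph{step} $r\in\{h,g\}\cup P$ leads from $(y,n)$ to $(yr,n)$, and the step $d\in\mathbb Z$ leads from $(y,n)$ to $(y,n+d)$. Each of the following rules restricts the tile reached by a given step from a given tile.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|p{5.8cm}}
\hline
 & tile & step & tile reached\\
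\hline\hline
(R1) & $(\sigma_0,\sigma_1,\sigma_2)$ & $1$ & a machine tile beginning with $\sigma_1,\sigma_2$\\
\hline
(R2) & $(\sigma_0,\sigma_1,\sigma_2)$ & $h$ & a machine tile with middle letter $\delta(\sigma_0,\sigma_1,\sigma_2)$, beginning with $\vdash$ if $\sigma_0={\vdash}$\\
\hline
(R3) & $(\sigma_0,\sigma_1,\sigma_2)$ & $g$ & $\out(\sigma_0)$, if this is a query;\newline $\idle$, if $\out(\sigma_0)=\mathsf{stop}$;\newline $\pass$ or $\select$, if $\out(\sigma_0)=\mathsf{go}$\\
\hline
(R4) & $\pass$ & $-(L+1)$ & $\pass$ or $\select$\\
\hline
(R5) & $[i;\alpha,\beta,\gamma]$ & $-i$ & a colour $a$ with $a_i=\alpha$\\
\hline
(R6) & $[i;\alpha,\beta,\gamma]$ & $c\in P$, $c_i=\gamma$ & $\langle i;\beta\rangle$\\
\hline
(R7) & $\langle i;\beta\rangle$ & $-i$ & a colour $b$ with $b_i=\beta$,\newline or $\ex_j$ with $j\neq i$\\
\hline
(R8) & a colour $a$ & $c\in P$ & any tile except a colour $b$ with $\{a,b,c\}\notin X$\\
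\hline
\end{tabular}
\end{center}

Informally, (R3) and (R4) make us select a block in each clause. Rules (R5) to (R7) then produce, one bit at a time, a triangle with the colours of that block, and (R8) requires these colours to form a triple of $X$.

\begin{lemma}\label{lem:tiling}
If $X\notin W$, then there is a tiling $f$ of $\Gamma\times\mathbb Z$ that obeys the rules and uses the tile $\start$.
\end{lemma}

\begin{proof}
Every cell not mentioned below receives $\idle$. For $t,n\geq0$, put $f(h^t,n)=(C_t(n),C_t(n+1),C_t(n+2))$. Then (R1) and (R2) hold.

Since $X\notin W$, we can choose in each clause of the output word a block whose triple lies in $X$. Each row $h^tg$ with $t\geq0$ is aligned with the output word and tiled as follows. In the block of $\{a<b<c\}$, put $a$ at offset $0$ and copy the queries at offsets $1,\dots,L-1$. At offset $L$ put $\select$ if the block is chosen, and $\pass$ if it comes after the chosen block of its clause. Then (R3), (R4) and (R5) hold.

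For $c'\in P$, the row $h^tgc'$ is tiled as follows. In the block of $\{a<b<c\}$, put $\langle i;b_i\rangle$ at each offset $i\in\{1,\dots,L\}$ at which the row $h^tg$ has a query and $c'_i=c_i$. If this fills all $L$ offsets, then the block is chosen and $c'=c$, and we put $b$ at offset $0$. Otherwise we put $\ex_j$ there, where $j$ is an offset left unfilled. Then (R6) and (R7) hold. Two colour tiles are a colour step apart only when they are $a$ and $b$ in a chosen block and the step is $c$, so (R8) holds.
\end{proof}

The algebras of Section~\ref{sec:networks} also have blank edges, and the rules must be extended to cover them. A \emph{value} is a tile or a blank. Let $r\in\{h,g\}\cup P\cup\{1,\dots,L+1\}$. A pair $(\sigma,\tau)$ of values is \emph{$r$-compatible} in the following cases:
\begin{itemize}
\item both are tiles, and placing $\sigma$ in a cell and $\tau$ in the cell reached by the step $r$ violates no rule, in either direction;
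\item $r\notin P$, and $\sigma,\tau$ are the same blank, or one is a blank and the other a colour;
\item $r\in P$, one of $\sigma,\tau$ is a blank $o_j$, and the other is not a query of index $j$.
\end{itemize}

\begin{defn}
A relation algebra \emph{encodes} $X$ if it has elements $\row$, $\col$, $h$, $g$, $v_1,\dots,v_{L+1}$, and an element for each value, denoted by that value, such that:
\begin{enumerate}
\item[(E1)] the values are pairwise disjoint, $\conv\row\comp\col$ lies below their join, and $\start\wedge(\conv\row\comp\col)\neq0$;
\item[(E2)] $\row\leq\row\comp\conv r$ for $r\in\{h,g\}\cup P$, and $\col\leq\col\comp\conv{v_1}$;
\item[(E3)] $(v_d\comp v_1)\wedge(\conv\col\comp\col)\leq v_{d+1}$ for $1\leq d\leq L$;
\item[(E4)] $\sigma\wedge(r\comp\tau)=0$ if $r\in\{h,g\}\cup P$ and $(\sigma,\tau)$ is not $r$-compatible;
\item[(E5)] $(\sigma\comp v_d)\wedge\tau=0$ if $1\leq d\leq L+1$ and $(\sigma,\tau)$ is not $d$-compatible.
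\end{enumerate}
Some of the values may be $0$.
\end{defn}

\begin{lemma}\label{lem:rep}
If $X\notin W$, then $X$ is encoded by a finite representable relation algebra with at most $s+O\big((|\Delta|^3+L)^2\big)$ atoms.
\end{lemma}

\begin{proof}
Let $G$ be the group $\Gamma\times\mathbb Z$, and let $f$ be as in Lemma~\ref{lem:tiling}. Steps act on the right, so every left translate of $f$ obeys the rules. Define a network $M$ with two kinds of points: \emph{rows} $(y,\xi)\in\Gamma\times G$ and \emph{columns} $(n,\eta)\in\mathbb Z\times G$. Its labels are
\begin{align*}
\lambda\big((y,\xi),(n,\eta)\big)&=f\big(\xi\eta\cdot(y,n)\big),\\
\lambda\big((y,\xi),(yr,\xi)\big)&=r&&\text{for }r\in\{h,g\}\cup P,\\
\lambda\big((n,\eta),(n+d,\eta)\big)&=v_d&&\text{for }1\leq d\leq L+1,
\end{align*}
with the converse labels on the reversed edges, and a self-converse label $\mathsf{far}$ on all remaining edges. Here $h$, $g$, the $v_d$ and the tiles other than colours each have a new formal converse. These labels, their converses and $\mathsf{far}$ make up $Q$, so $|Q|=O(|\Delta|^3+L)$. Let $Q_j$ consist of the queries of index $j$ and their converses.

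When one of $\xi,\eta$ is fixed, their product still ranges over $G$. So every row and every column is incident with every tile used by $f$, and it follows that $M$ is uniform. Take the algebra of Theorem~\ref{thm:arrangement}, and interpret each label and each of the kinds $\row,\col$ as the set of pairs of that type. The bound on the atoms follows from \eqref{eq:types}, and (E1) and (E2) follow from (C1).

A pair in the left-hand side of (E3) consists of two members of a cluster, distinct because $v_d\neq\conv{v_1}$. Its label is not white, so by Observation~\ref{obs:triangles} the triangle with sides $v_d$ and $v_1$ occurs in $M$. The label is therefore $v_{d+1}$.

For (E4), suppose that an allowed triangle has $\lambda(y,y')=r$, $\lambda(y,z)=\sigma$ and $\lambda(y',z)=\tau$. We must show that $(\sigma,\tau)$ is $r$-compatible. If $\sigma$ or $\tau$ is blank, this is immediate from (T3) and (T4). Otherwise we may assume that the triangle lies in $M$. None of its labels can join two columns. Its vertices are not all rows, since the only tiles that join rows are colours and the Cayley graph of $\Gamma$ has no triangles. So exactly one vertex is a column. If this is $z$, then $\sigma$ and $\tau$ are a step $r$ apart in a translate of $f$, as required. If it is $y$ or $y'$, then all three labels are colours, because $h$ and $g$ join only rows, and a tile other than a colour leads only from a row to a column. Rule (R8) for $f$ now gives $\{\sigma,\tau,r\}\in X$, so again $(\sigma,\tau)$ is $r$-compatible.

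For (E5), blanks are handled in the same way. In a triangle of $M$ with $\lambda(y,z)=\sigma$, $\lambda(z,z')=v_d$ and $\lambda(y,z')=\tau$, the points $z,z'$ are columns and $y$ is a row, so $\sigma$ and $\tau$ are a step $d$ apart in a translate of $f$.
\end{proof}

In a weak representation a pair need not lie in the image of any atom, so it yields only a set of possible values in each cell. Hirsch and Hodkinson deal with this by using deterministic tilings \cite[Chapter~18]{HH02}. Our rules are not deterministic, but they can be refuted by elimination alone, which is enough.

\begin{lemma}\label{lem:nonrep}
If $X\in W$, then no finite weakly representable relation algebra encodes~$X$.
\end{lemma}

\begin{proof}
Suppose that a finite algebra encodes $X$ and has a weak representation $\theta$. By (E1), there are $x,y_1,z_0$ with $(x,y_1)\in\row^\theta$, $(x,z_0)\in\col^\theta$ and $(y_1,z_0)\in\start^\theta$. Let $D\subseteq\Gamma$ be the tree consisting of the elements $h^t$, $h^tg$ and $h^tgc$, for $t\geq0$ and $c\in P$. Using (E2), choose points $y_u$ for $u\in D$ with $(x,y_u)\in\row^\theta$ and with $(y_u,y_{ur})\in r^\theta$ along each edge of this tree. Likewise choose $z_n$ for $n\geq0$ with $(x,z_n)\in\col^\theta$ and $(z_n,z_{n+1})\in v_1^\theta$. By (E3) we have $(z_n,z_{n+d})\in v_d^\theta$ for $1\leq d\leq L+1$.

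As $\theta$ preserves meets, there is a least element $\mu(u,n)$ whose image contains $(y_u,z_n)$. It is nonzero and lies below $\conv\row\comp\col$. Let $F(u,n)$ be the set of values that have nonzero meet with $\mu(u,n)$. By (E1), this set is nonempty, $\mu(u,n)\leq\bigvee F(u,n)$, and $F(1,0)=\{\start\}$. For a step $r$ along the tree we have
$$
\mu(u,n)\leq r\comp\mu(ur,n)\qquad\text{and}\qquad\mu(ur,n)\leq\conv r\comp\mu(u,n),
$$
and for a step $d$ we have $\mu(u,n+d)\leq\mu(u,n)\comp v_d$ and $\mu(u,n)\leq\mu(u,n+d)\comp\conv{v_d}$. So (E4), (E5) and the Peircean laws give the following, which we use throughout: \emph{if two cells are a step apart, each value in the set of either cell is compatible, for that step, with some value in the set of the other.} Recall that across a step that is not a colour, a tile that is not a colour is never compatible with a blank.

We first show that $F(h^t,n)=\{(C_t(n),C_t(n+1),C_t(n+2))\}$. For $t=0$ this follows by induction on $n$ from (R1) and the condition on $\square$ in machine tiles. If it holds for $t$, then by (R2) all members of $F(h^{t+1},n)$ are machine tiles with middle letter $C_{t+1}(n+1)$, beginning with $\vdash$ when $n=0$. Rule (R1), applied to the neighbouring cells, determines their other letters.

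Take $t$ so large that $\out(C_t)$ is the output word, and put $u=h^tg$. Consider any block of the clause of $X$. Let it begin in column $n$ and have triple $\{a<b<c\}$, so that $\{a,b,c\}\notin X$. We claim that $\select\notin F(u,n+L)$.

By (R3) we have $F(u,n+i)=\{[i;a_i,b_i,c_i]\}$ for $1\leq i<L$. Since all colours end in $0$, rule (R5) gives $F(u,n)=\{a\}$. By (R6), each set $F(uc,n+i)$ with $1\leq i<L$ contains nothing but $\langle i;b_i\rangle$ and blanks. Suppose that one of these $L-1$ sets contains $o_j$. None of them contains a colour, so compatibility for the step $1$ puts $o_j$ in all of them. As $j\leq3<L$, it is in $F(uc,n+j)$, although it is not $c$-compatible with a query of index $j$. Hence $F(uc,n+i)=\{\langle i;b_i\rangle\}$ for $1\leq i<L$.

Now (R7) gives $F(uc,n)\subseteq\{b,\ex_L\}$, and (R8) excludes $b$. So $F(uc,n)=\{\ex_L\}$, and by (R7) again, $\langle L;0\rangle\notin F(uc,n+L)$. This last set contains no blank either, since the set to its left consists of an answer. But $c_L=0$, so $\select$ is $c$-compatible only with $\langle L;0\rangle$ and blanks. This proves the claim.

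By (R3) and the claim, the set in row $u$ at the position of $\mathsf{go}$ in this clause is $\{\pass\}$. By (R4) and the claim, the same holds at offset $L$ of each earlier block of the clause. One more application of (R4) shows that the set at the position of $\mathsf{stop}$ is contained in $\{\pass,\select\}$. By (R3) that set is $\{\idle\}$, a contradiction.
\end{proof}

\section{Varieties between $\RRA$ and $\wRRA$}\label{sec:lower}

It remains to choose $W$. Each time a short law of $\RRA$ is discovered, we will put into $W$ the first table that the laws found so far have failed to rule out. There are more tables than short laws, so we never run out of tables. Diagonal arguments of this general kind are familiar from the instance complexity of recursively enumerable sets; see Kummer \cite{Kum96}.

\begin{lemma}\label{lem:count}
The number of equations of length at most $N$ in the variables $x_0,\dots,x_N$ is at most $\nu(N)=10^N(N+1)^{\lfloor N/2\rfloor+1}$.
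\end{lemma}

\begin{proof}
An equation is determined by the concatenation of its two sides in prefix notation. Replace each variable by a placeholder and pad the word to length $N$. There are eight operation symbols, so at most $10^N$ words arise. No operation has arity above $2$, so an equation with $j$ occurrences of variables has length at least $2j-2$. Hence there are at most $\lfloor N/2\rfloor+1$ placeholders to fill.
\end{proof}

\begin{theorem}\label{thm:lower}
For all sufficiently large $k$, there is a finite relation algebra with at most $k$ atoms that is not weakly representable, but satisfies every equation true in $\RRA$ of length at most $k^3/(9\log k-2\log\log k)$.
\end{theorem}

\begin{proof}
We use tables on $s=k-\lceil\sqrt k\rceil$ colours. Their number $T$ is a central binomial coefficient, and
$$
\log T=\binom s3-O(\log k)=\frac{k^3}6-O(k^{5/2}).
$$
Let $N$ be the largest integer with $\nu(N)+1<T$; it is computable from $k$. Put $N_0=\lfloor k^3/(9\log k-2\log\log k)\rfloor$. For large $k$ we have $N_0+1\leq k^3/\log k$, and so
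$$
\log\nu(N_0)\leq\frac{N_0}6\big(9\log k-3\log\log k+O(1)\big)\leq\frac{k^3}6\Big(1-\frac1{\log k}\Big).
$$
Thus $N\geq N_0$ for large $k$. Let $E$ be the set of equations true in $\RRA$ that have length at most $N$ and variables among $x_0,\dots,x_N$. Up to renaming variables, $E$ contains all the equations in the statement. By Lemma~\ref{lem:facts}(3) it can be enumerated without repetitions, uniformly in $k$.

For a program $e$, let $W_{e,k}$ be the set of tables $X$ such that $e$ halts on input $(k,X)$. From $e$ and $k$ we can compute an enumerator for $W_{e,k}$. It describes a machine that uses $O(\log k)$ states to write down $k$, then runs $e$ on all the inputs $(k,X)$ in parallel, and appends the clause of $X$ to its output when the run on $(k,X)$ halts. Writing clauses needs $O(L)$ output symbols and a counter up to $L$ in the state, and nothing else in the machine depends on $k$. So for fixed $e$, the size of $\Delta$ is bounded by a polynomial in $\log k$.

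For $0\leq i\leq|E|$, call a table \emph{$i$-alive} if, with respect to this enumerator, it is encoded by a finite relation algebra with at most $k$ atoms that satisfies the first $i$ equations of $E$. Once those equations have appeared, this can be decided by a finite search. Consider the following procedure, with inputs $e$, $k$ and $X$.
\begin{quote}
For $i=0,1,2,\dots$ in turn, wait until $i$ equations of $E$ have appeared, and halt if $X$ is the lexicographically first $i$-alive table.
\end{quote}
By Kleene's recursion theorem, there is a program $e$ that halts on $(k,X)$ exactly when this procedure halts on $(e,k,X)$. Fix this $e$. Let $k$ be so large that the bound on the atoms in Lemma~\ref{lem:rep} is at most $k$, and put $W=W_{e,k}$.

Each $i$ contributes at most one table to $W$, so $|W|\leq|E|+1<T$ by Lemma~\ref{lem:count}. Hence some table is not in $W$. By Lemma~\ref{lem:rep} it is encoded by a representable algebra with at most $k$ atoms, and so it is $|E|$-alive. There is therefore a first $|E|$-alive table $X$, and $X\in W$ by the choice of $e$. Being $|E|$-alive, $X$ is encoded by a finite algebra with at most $k$ atoms that satisfies all of $E$. By Lemma~\ref{lem:nonrep}, this algebra is not weakly representable.
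\end{proof}

\begin{theorem}\label{thm:main}
Let $\V$ be a variety with $\RRA\subseteq\V\subseteq\wRRA$. For all sufficiently large $m$, with $k=\lfloor\log m\rfloor$,
$$
\frac{k^3}{9\log k-2\log\log k}<\beta_\V(m)\leq\frac{k^3}{9\log k-37\log\log k}.
$$
In particular, $\beta_\RRA(m)$ and $\beta_\wRRA(m)$ are both asymptotic to $(\log m)^3/(9\log\log m)$.
\end{theorem}

\begin{proof}
The algebra of Theorem~\ref{thm:lower} has at most $m$ elements and is not in $\V$, and every equation true in $\V$ is true in $\RRA$. This gives the lower bound. The upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{First-order sentences}\label{sec:fo}

One might hope to do better by allowing arbitrary first-order sentences in place of equations. Egrot and Hirsch \cite{EH22} showed that first-order axioms for $\RRA$ must have unbounded quantifier depth. We find that quantifiers give no asymptotic saving in length. Let the length of a sentence be its number of symbols in prefix notation, where a quantifier is a binary symbol whose first argument is a variable. Define $\beta^{\mathrm{fo}}_\V$ in the same way as $\beta_\V$, using the sentences true in $\V$.

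\begin{theorem}
Theorem~\ref{thm:main} holds with $\beta^{\mathrm{fo}}_\V$ in place of $\beta_\V$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:presentation}, the equation used for Theorem~\ref{thm:upper} has $O(k^3/\log^2k)$ distinct variables. Taking its universal closure therefore changes only the error term in that lemma.

The proof of Theorem~\ref{thm:lower} used three properties of equations: they can be evaluated in finite algebras, those true in $\RRA$ can be enumerated, and they are counted by Lemma~\ref{lem:count}. Sentences have the first property. They have the second because the sentences true in $\RRA$ are the consequences of its equations. All logical symbols have arity at most $2$, so Lemma~\ref{lem:count} holds for sentences with a larger constant in place of $10$. This affects only the term $O(1)$ in the estimate for $\log\nu(N_0)$.
\end{proof}

\section{Summary}

The table compares our bounds with the earlier ones for algebras with at most $k$ atoms. The last two columns are given up to a factor $1+o(1)$.

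\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
\hline
\multicolumn{4}{c}{Equational complexity at $m=2^k$}\\
\hline
variety & earlier lower bound & lower bound & upper bound\\
\hline\hline
$\RRA$ & $2\log k-O(1)$ \cite{Alm12} & $k^3/(9\log k)$ & $k^3/(9\log k)$\\
\hline
$\wRRA$ & asked for in \cite{AHM16} & $k^3/(9\log k)$ & $k^3/(9\log k)$\\
\hline
$\RRA$ over $\wRRA$ & $\log k-O(1)$ \cite{AHM16} & not improved & $k^3/(9\log k)$\\
\hline
\end{tabular}
\end{center}

By Theorem~\ref{thm:upper}, no variety of relation algebras has asymptotically greater equational complexity than $\RRA$. The question we leave open is that of the last row, where the algebra is known in advance to be weakly representable. The algebras of Theorem~\ref{thm:lower} are not, so they give no information about it.

\end{document}
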